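\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bk}{\mathbf k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tD}{\widetilde D}
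\newcommand{\tZ}{\widetilde Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lres}{\mathrm{lres}}

\title[Logarithmic residues and magnetism]{Logarithmic residues and magnetism for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A meromorphic modular form is magnetic if each of its Fourier coefficients is divisible by its index. We determine which poles such a form can have, over every totally real field other than $\QQ$. Suppose that all weights are at least $3$. Over a real quadratic field, every polar part that does not come from Bol's operator lies on a Hirzebruch--Zagier curve and has the shape found in Borcherds' additive lifts. Over a field of higher degree, every magnetic form is the sum of a holomorphic form and a form in the image of Bol's operator. The proof needs only congruences modulo infinitely many split primes, from which it derives differential equations for a residue attached to each polar divisor.
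\end{abstract}

\keywords{Magnetic modular forms, Hilbert modular forms, residues, Bol's identity, Hirzebruch--Zagier curves, Riccati equations}

\maketitle

\section{Introduction}\label{sec:introduction}

A meromorphic modular form $\sum c(n)q^n$ is called \emph{magnetic} when $n$ divides $c(n)$ for every $n$, up to a bounded denominator. The first surprising example was found in \cite{BZ}, and its divisibility was proved in \cite{LN} by means of Borcherds' theta lift. More examples appear in \cite{PZ,LS,Shvets}, and related congruences are studied in \cite{ALS,Bordignon}. The non-trivial examples all have their poles at CM points, and one expects the divisibility to force this (see the conjectures and experiments in \cite{BDM,Zhang}). The results just cited start from the poles and deduce congruences. We work in the opposite direction, for Hilbert modular forms.

Let $K$ be a totally real field of degree $g\geq 2$, and write $\nu_1,\dots,\nu_g$ for the real conjugates of $\nu\in K$. Let $F=\sum c(\nu)q^\nu$ be a meromorphic Hilbert modular form of weight $\bk=(k_1,\dots,k_g)$ with algebraic Fourier coefficients. We call $F$ \emph{magnetic} if, away from finitely many primes, each $\nu_j$ divides $c(\nu)$. This holds in particular if the norm of $\nu$ divides $c(\nu)$. There is a trivial source of examples. Put $\theta_j:=\frac{1}{2\pi i}\frac{\partial}{\partial\tau_j}$. If all $k_j\geq 2$, then \emph{Bol's operator}
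\begin{equation}\label{eq:bol}
\cB:=\theta_1^{k_1-1}\cdots\theta_g^{k_g-1}
\end{equation}
sends forms of weight $\mathbf 2-\bk$ with algebraic coefficients to magnetic forms of weight $\bk$, with no restriction on where the poles lie. The \emph{pole problem for magnetic forms} is to find all the polar parts that do not arise in this way.

For $g=2$ the analogues of CM points are the \emph{Hirzebruch--Zagier curves} \cite{HZ}. These are the curves $\Lambda=0$ in $\HH^2$, where
\begin{equation}\label{eq:HZ}
\Lambda=a\tau_1\tau_2+\lambda_1\tau_1+\lambda_2\tau_2+b,\qquad a,b\in\QQ,\quad\lambda\in K,\quad ab>\lambda_1\lambda_2 .
\end{equation}
For $g\geq 3$ there are no special divisors. The following result, proved in Section~\ref{sec:proof}, confirms what these facts suggest.

\begin{mthm}
Let $F$ be a magnetic Hilbert modular form of weight $\bk$, with all $k_j\geq 3$.
\begin{enumerate}
\item If $g=2$, then near every point of $\HH^2$ we have
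\[F=\cB(G)+\sum_\Lambda c_\Lambda\Lambda^{-k_1}\]
for a meromorphic function $G$ and constants $c_\Lambda$. The sum is finite, runs over Hirzebruch--Zagier curves, and is empty unless $k_1=k_2$.
\item If $g\geq 3$, then $F=\cB(G)+F_0$ for a unique meromorphic modular form $G$ of weight $\mathbf 2-\bk$ and a unique holomorphic modular form $F_0$ of weight $\bk$. Both summands are magnetic.
\end{enumerate}
\end{mthm}

The terms $\Lambda^{-k_1}$ do occur (Example~\ref{eg:lift}). The remaining weights are covered by Theorem~\ref{thm:residues}, which shows that parallel weight $2$ is the only one with further non-trivial poles (Example~\ref{eg:weight-two}). We know of no earlier result on the pole problem for $g\geq 2$; the references above concern $K=\QQ$. Our method does not apply to that case (Remark~\ref{rem:elliptic}), and it does not decide whether a non-zero holomorphic form can be magnetic.

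The model for our argument is P\'olya's theorem \cite{Polya} that a rational function whose primitive has integer Taylor coefficients has no residues. We attach to each polar divisor of $F$ a \emph{logarithmic residue}, which is the obstruction to solving $\cB(G)=F$ meromorphically. Unlike in P\'olya's setting, the residue in the variable $\tau_j$ is only quasi-modular, and a congruence modulo $p$ gives just one root of a certain polynomial, depending on $p$. We show that this root satisfies Riccati equations along the divisor, which monodromy rules out unless the polynomial is zero. That step is an elementary form of the horizontality of the conjugate filtration, as exploited by Katz in \cite{Katz}. For $g\geq 3$ we also use the Ax--Schanuel theorem of \cite{MPT}.

\section{Preliminaries}\label{sec:preliminaries}

In this section we set up Fourier expansions, describe the divisors on a Hilbert modular variety, and define logarithmic residues. For $\bk\in\ZZ^g$, the group $\SL_2(\RR)^g$ acts on functions on $\HH^g$ by
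\[(F|_\bk\gamma)(\tau):=F(\gamma\tau)\prod_{j=1}^g(c_j\tau_j+d_j)^{-k_j}.\]
A \emph{modular form} of weight $\bk$ is a meromorphic function on $\HH^g$ fixed by a congruence subgroup $\Gamma\subseteq\SL_2(\cO_K)$. We write $\mathbf n$ for the parallel weight $(n,\dots,n)$. Bol's identity \cite{Bol} says that, for $k\geq 2$, the operator $\theta_j^{k-1}$ intertwines the actions of weights $2-k$ and $k$ in the $j$-th variable.

We may shrink $\Gamma$, so we take it to be a principal congruence subgroup of level at least $3$. Then $X:=\Gamma\backslash\HH^g$ is smooth. By \cite{BB}, adding finitely many cusps gives a normal projective variety $X^*$, on which forms of a suitable parallel weight are the sections of an ample line bundle, and every modular form is a quotient of holomorphic ones.

\subsection{Fourier expansions and magnetic forms}

Put $q^\nu:=\exp(2\pi i\sum_j\nu_j\tau_j)$, so that $\theta_jq^\nu=\nu_jq^\nu$. The exponents $\nu$ range over the lattice in $K$ dual to the translations in $\Gamma$. Fix $y\in\RR_{>0}^g$ such that $\langle\nu,y\rangle:=\sum_j\nu_jy_j$ is non-zero for all $\nu\in K^\times$. For a field $\FF$, let $\FF((q))$ be the field of series $\sum c(\nu)q^\nu$ over $\FF$ that have only finitely many terms with $\langle\nu,y\rangle$ below any given bound.

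Holomorphic forms have Fourier series in $\CC((q))$. Dividing, we get an expansion in $\CC((q))$ for every modular form and for all its derivatives. It is the Fourier expansion valid at $\mathrm{Im}\,\tau=ty$ for $t\gg0$.

\begin{defn}\label{defn:magnetic}
A modular form $F=\sum c(\nu)q^\nu$ is \emph{arithmetic} if all the $c(\nu)$ are algebraic. It is \emph{magnetic} if moreover there is an integer $N\geq1$ such that $c(\nu)\in\nu_j\overline{\ZZ}[1/N]$ for all $\nu$ and $j$, where $\overline\ZZ$ is the ring of algebraic integers.
\end{defn}

Each space of holomorphic forms has a basis whose Fourier coefficients are integers of a number field \cite{Rapoport,Shimura}. The arithmetic forms of parallel weight therefore define a model of $X^*$ over $\Qbar$.

\begin{lem}\label{lem:arithmetic}
The function field of this model consists of the arithmetic forms of weight $\mathbf 0$. If $F\neq0$ is arithmetic, then:
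\begin{enumerate}
\item $F$ is a quotient of holomorphic arithmetic forms, and its coefficients lie in $\cO_E[1/N]$ for some number field $E$ and some $N$; and
\item each component of the divisor of $F$ on $X$ is defined over $\Qbar$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $hF=f$ with $f$ and $h\neq 0$ holomorphic, and $h$ of parallel weight. In terms of bases as above, this is a system of linear equations over $\Qbar$ for the coordinates of $f$ and $h$. So we may take $f$ and $h$ to have integral coefficients. This gives the first assertion, and (1) follows by inverting the leading coefficient of $h$.

Let $D$ be a component of the divisor of $F$. By ampleness there are, for suitable $n$, holomorphic arithmetic forms $h$ and $h'$ of weights $\bk+\mathbf n$ and $\mathbf n$ that do not vanish identically on $D$. Then $D$ is a component of the divisor of the function $Fh'/h$, which is defined over $\Qbar$.
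\end{proof}

\subsection{Divisors and their stabilizers}

Let $D\subset X$ be an algebraic prime divisor. We denote by $\tD$ an irreducible component of its preimage in $\HH^g$, and by $\Gamma_D$ the stabilizer of $\tD$ in $\Gamma$.

\begin{lem}\label{lem:transversal}
The set $\tD$ contains no disc on which only one coordinate varies. In particular, no $\tau_j$ is constant on $\tD$.
\end{lem}

\begin{proof}
Otherwise $\tD$ contains, say, $\HH\times\{z'\}$. The translations in $\Gamma$ have dense projection to $\RR^{g-1}$. So the preimage of $D$ contains $\HH\times(z'+\RR^{g-1})$, which lies in no proper analytic subset of $\HH^g$.
\end{proof}

\begin{lem}\label{lem:monodromy}
Let $H$ be the identity component of the Zariski closure of $\Gamma_D$ in $\SL_2(\CC)^g$. Then one of the following holds:
\begin{enumerate}
\item $H=\SL_2(\CC)^g$; or
\item $g=2$, the curve $\tD$ is a Hirzebruch--Zagier curve $\Lambda=0$, and $H$ is a conjugate of the diagonal that fixes $\Lambda$ in weight $(-1,-1)$.
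\end{enumerate}
In both cases $H$ surjects onto each factor.
\end{lem}

\begin{proof}
By the monodromy theorem of Deligne and Andr\'e \cite[Theorem~1]{Andre} and by \cite[\S3]{Moonen}, $H$ is a semisimple $\QQ$-subgroup of $\mathrm{Res}_{K/\QQ}\SL_2$, and $\tD$ lies in an orbit of $H(\RR)^+$ that is a holomorphically embedded copy of the symmetric space of $H$.

The complex Lie algebra of $H$ is a sum of $m\geq1$ copies of $\mathfrak{sl}_2$, embedded diagonally, up to conjugation, on disjoint blocks of indices. The Galois group permutes the blocks and is transitive on the indices, so $m$ divides $g$. The orbit has dimension $m$, so $m\geq g-1$. Hence either $m=g$, which is case (1), or $(m,g)=(1,2)$.

In the latter case $H$ is the graph of conjugation by some $A\in\mathrm{GL}_2(\RR)$, and $\tD$ is the curve $\tau_2=A\tau_1$. Consider the space spanned by $1,\tau_1,\tau_2,\tau_1\tau_2$ in weight $(-1,-1)$. This representation is defined over $\QQ$, and its rational vectors are the polynomials $a\tau_1\tau_2+\lambda_1\tau_1+\lambda_2\tau_2+b$ with $a,b\in\QQ$ and $\lambda\in K$. The vectors fixed by $H$ form a line, spanned by the equation of $\tD$, and this line is rational. The inequality in \eqref{eq:HZ} says that $\det A>0$.
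\end{proof}

\subsection{Logarithmic residues}\label{sec:log-residues}

Let $F$ be a modular form, let $Z$ be its polar divisor on $X$, and let $\tZ\subset\HH^g$ be its set of poles. Let $\tZ^\circ$ be the set of smooth points of $\tZ$ at which no $\partial/\partial\tau_j$ is tangent to $\tZ$. By Lemma~\ref{lem:transversal}, the analytic set $\tZ\setminus\tZ^\circ$ has codimension at least $2$ in $\HH^g$. For a component $D$ of $Z$, the set $\tD^\circ:=\tD\cap\tZ^\circ$ is connected and stable under $\Gamma_D$.

Let $z\in\tZ^\circ$, let $\cO_z$ be the ring of holomorphic germs at $z$, and let $x\in\cO_z$ be a reduced equation of $\tZ$. We put
\[\cL_z:=\bigl(\cO_z[1/x]\oplus\cO_z\log x\bigr)\big/\cO_z .\]
Set $\ell_n:=x^n$ for $n<0$ and $\ell_n:=x^n\log x$ for $n\geq0$, and let $\cL_z^{(n)}$ be the image of $\sum_{m\geq n}\cO_z\ell_m$. The space $\cL_z$, this filtration, and the coefficient of $\log x$ do not depend on the choice of $x$. Taking the coefficient of $\log x$ commutes with every $\theta_j$.

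\begin{lem}\label{lem:bijective}
Each $\theta_j$ is bijective on $\cL_z$, and maps $\cL_z^{(n+1)}$ onto $\cL_z^{(n)}$.
\end{lem}

\begin{proof}
We may take $x=\tau_j-\phi$, where $\phi$ depends only on the other coordinates. Using $x$ in place of $\tau_j$ as a coordinate, $\theta_j$ becomes a constant multiple of $\partial/\partial x$, and we integrate term by term.
\end{proof}

\begin{defn}\label{defn:residue}
Suppose that all $k_j\geq2$. The \emph{logarithmic residue} $\lres(F,\tD)$ is the holomorphic function near $\tD^\circ$ whose germ at each $z\in\tD^\circ$ is the coefficient of $\log x$ in $\cB^{-1}(F)\in\cL_z$.
\end{defn}

The definition is local, so it also applies to non-modular functions with poles in $\tZ$. For modular $F$, Bol's identity and Lemma~\ref{lem:bijective} give
\begin{equation}\label{eq:invariance}
\lres(F,\tD)\big|_{\mathbf 2-\bk}\,\gamma=\lres(F,\tD)\qquad\text{for all }\gamma\in\Gamma_D.
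\end{equation}

\begin{eg}\label{eg:model}
Let $g=2$ and $\bk=(k,k)$ with $k\geq 2$. The derivative of order $2k-2$ of $x^{k-2}\log x$ is $(-1)^{k-1}(k-2)!\,(k-1)!\,x^{-k}$. So the logarithmic residue of $(\tau_1-\tau_2)^{-k}$ is a non-zero multiple of $(\tau_1-\tau_2)^{k-2}$. Every $\Lambda$ as in \eqref{eq:HZ} is a multiple of an $\SL_2(\RR)^2$-translate of $\tau_1-\tau_2$ in weight $(-1,-1)$. By Bol's identity, the logarithmic residue of $\Lambda^{-k}$ is a non-zero multiple of $\Lambda^{k-2}$.
\end{eg}

\section{Congruences and residues in one variable}\label{sec:congruences}

This section contains all the arithmetic in the proof. For an arithmetic form $F$ and a prime $\fp$ of $\Qbar$ at which its coefficients and exponents are integral, consider the condition
\begin{equation}\label{eq:congruence}
\nu_j\equiv0\pmod\fp\quad\Longrightarrow\quad c(\nu)\equiv0\pmod\fp .
\end{equation}

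\begin{prop}\label{prop:one-variable}
Let $F$ be an arithmetic form of weight $\bk\in\ZZ^g$ with a pole along $D$, and fix $j$. Suppose that for infinitely many primes $p$ that split completely in $K$, condition \eqref{eq:congruence} holds at some $\fp\mid p$. Then $k_j\geq2$, and $F\in\theta_j^{k_j-1}\bigl(\cO_z[1/x]\bigr)$ for every $z\in\tD^\circ$.
\end{prop}

We take $j=1$, write $k:=k_1$, and let $r\geq1$ be the order of the pole. By Lemma~\ref{lem:arithmetic}, $D$ is defined over $\Qbar$. Let $\cO_D$ be its local ring on the model over $\Qbar$, with uniformizer $x$ and residue field $\kappa$. We regard elements of $\kappa$ as meromorphic functions on $\tD$. For $1\leq l\leq g$ put
\[\omega_l:=\theta_lx,\qquad\delta_l:=\omega_l^{-1}\theta_l,\qquad\xi_l:=\frac{\delta_l\omega_l}{2\omega_l}.\]
The form $\omega_l$ is arithmetic, of weight $2$ in $\tau_l$ and weight $0$ in the other variables. By Lemma~\ref{lem:transversal} it has neither a zero nor a pole along $D$. Thus $\delta_l$ commutes with $\Gamma$, preserves $\cO_D$, and satisfies $\delta_lx=1$.

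For $w\in\CC$ we define
\[\xi^w:=\xi_1+\frac{1}{2\pi i\,\omega_1(\tau_1-w)}\qquad\text{and}\qquad\Psi^w:=\frac{x^rF}{\omega_1}\,(\tau_1-w)^{k-2},\]
and we set $\xi^\infty:=\xi_1$ and $\Psi^\infty:=x^rF/\omega_1$. Since $2\xi^w$ is the logarithmic derivative of $\omega_1(\tau_1-w)^2$ with respect to $\delta_1$, we have
\begin{equation}\label{eq:xi-law}
\xi^w\circ\gamma=\xi^{\gamma_1^{-1}w}\qquad\text{for }\gamma\in\Gamma\text{ and }w\in\PP^1(\CC).
\end{equation}
Similarly, $\Psi^w\circ\gamma$ is $\Psi^{\gamma_1^{-1}w}$ times a factor that does not depend on $\tau_1$.

\begin{lem}\label{lem:riccati}
There are $s,e,a_l,b_l\in\cO_D$ such that, for all $w\in\PP^1(\CC)$ and $2\leq l\leq g$,
\[\delta_1\xi^w=s-(\xi^w)^2,\qquad\delta_l\xi^w=a_l\xi^w+b_l,\qquad\delta_1\Psi^w=\bigl((k-2)\xi^w+e\bigr)\Psi^w .\]
\end{lem}

\begin{proof}
The function $a_l:=-\delta_l\omega_1/\omega_1$ is $\Gamma$-invariant. For $w\in\CC$, the difference $\varepsilon:=\xi^w-\xi_1=\delta_1\log(\tau_1-w)$ satisfies $\delta_1\varepsilon=-2\xi_1\varepsilon-\varepsilon^2$ and $\delta_l\varepsilon=a_l\varepsilon$. Hence the functions $s$, $b_l$ and $e$ defined by the three equations do not depend on $w$. They are $\Gamma$-invariant by the transformation laws above. Taking $w=\infty$ shows that they are arithmetic and have no pole along $D$, and the same is true of $a_l$.
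\end{proof}

We extend the $\delta_l$ to the polynomial ring $\cO_D[\Xi]$ by $\delta_1\Xi:=s-\Xi^2$ and $\delta_l\Xi:=a_l\Xi+b_l$ for $l\geq2$. Define $P_0:=1$ and $P_{m+1}:=\delta_1P_m+((k-2)\Xi+e)P_m$. Then
\begin{equation}\label{eq:P}
\delta_1^m\Psi^w=P_m(\xi^w)\,\Psi^w\qquad\text{and}\qquad\deg P_m\leq m.
\end{equation}
For $2\leq l\leq g$, the derivation $\partial_l:=\delta_1-\delta_l$ kills $x$, so it acts on $\kappa[\Xi]$. These $g-1$ vector fields span the tangent space of $\tD$ at a general point. We call an ideal \emph{stable} if every $\partial_l$ preserves it. The next two lemmas together show that $P_{r-1}\equiv0\pmod x$.

\begin{lem}\label{lem:simple}
The only stable ideals of $\kappa[\Xi]$ are $(0)$ and $(1)$.
\end{lem}

\begin{proof}
Suppose that $(Q)$ is stable, with $Q$ monic of positive degree, and write $\partial_lQ=L_lQ$. Let $W$ be the set of $w\in\PP^1(\CC)$ such that $Q(\xi^w)$ vanishes identically on $\tD$. At a general point $z\in\tD$, the map $w\mapsto\xi^w(z)$ is a bijection from $\PP^1(\CC)\setminus\{z_1\}$ to $\CC$. Since $\tau_1$ is not constant on $\tD$, it follows that $|W|\leq\deg Q$.

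It also follows that $f:=Q(\xi^w)$ vanishes at $z$ for some $w\neq z_1$. Near $z$, this function satisfies the linear system $\partial_lf=L_l(\xi^w)f$ on $\tD$, whose coefficients are holomorphic. So $f=0$ on $\tD$, and $W$ is not empty. By \eqref{eq:xi-law}, the first projection of $\Gamma_D$ preserves the finite set $W$. This contradicts Lemma~\ref{lem:monodromy}.
\end{proof}

\begin{lem}\label{lem:proper}
Under the hypothesis of Proposition~\ref{prop:one-variable}, the stable ideal of $\kappa[\Xi]$ generated by $P_{r-1}$ is not $(1)$.
\end{lem}

\begin{proof}
Suppose otherwise. Then there is an identity
\begin{equation}\label{eq:bezout}
\sum_\alpha C_\alpha\,\partial^\alpha P_{r-1}=1+xC
\end{equation}
in $\cO_D[\Xi]$, where the $\partial^\alpha$ are finitely many words in the $\partial_l$.

We first prepare to reduce modulo $\fp$. Choose an affine open subset of the model of $X$ that meets $D$ in the smooth divisor $x=0$, and on which the $\delta_l$, the elements in Lemma~\ref{lem:riccati}, and the coefficients in \eqref{eq:bezout} are regular. Spreading it out gives a finitely generated $\cO_E[1/N]$-algebra $R\subset\cO_D$ that contains $x$ and these elements and is preserved by the $\delta_l$. After enlarging the number field $E$ and the even integer $N$, we may assume that:
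\begin{itemize}
\item $R$ and $R/xR$ are smooth over $\cO_E[1/N]$, with geometrically irreducible fibers of dimensions $g$ and $g-1$;
\item the conjugates of the exponents $\nu$, and the Fourier coefficients of $F^{\pm1}$, of the $\omega_l^{\pm1}$, and of all elements of $R$, lie in $\cO_E[1/N]$; and
\item for some $x_1,\dots,x_g\in R$, the series $\det(\theta_lx_m)$ has a unit as its leading coefficient.
\end{itemize}

Take $\fp\mid p$ as in the hypothesis, with $p>r$ and $p\nmid N$, and let $\FF$ be the residue field of $E$ at $\fp$. Put $R_\FF:=R\otimes\FF$. The images of $x_1,\dots,x_g$ in $\FF((q))$ are algebraically independent by the Jacobian criterion. Since $R_\FF$ is a domain of dimension $g$, Fourier expansion embeds it in $\FF((q))$.

We now compute in $\FF((q))$. Because $p$ splits completely, every $\nu_1$ reduces into $\FF_p$, so $\theta_1^p=\theta_1$. By Hochschild's formula \cite[Theorem~25.5]{Matsumura}, $\delta_1^p$ is a multiple of $\delta_1$. Evaluating at $x$ shows that $\delta_1^p=0$. Condition \eqref{eq:congruence} says that $F$ lies in the image of $\theta_1$. Thus $F/\omega_1$ lies in the image of $\delta_1$, and
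\[\delta_1^{p-1}\bigl(x^{-r}\Psi^\infty\bigr)=0 .\]
Expand this by Leibniz' rule. We have $\delta_1^n(x^{-r})\neq0$ exactly when $n\leq p-r$. Using \eqref{eq:P} and dividing by $x^{-p}\Psi^\infty$, we find that $\xi_1$ is a root of a polynomial
\[Q=\sum_{m=r-1}^{p-1}c_m\,x^{m-r+1}P_m\in R_\FF[\Xi],\qquad c_m\in\FF_p^\times .\]
We have $\deg Q\leq p-1$ and $Q\equiv c_{r-1}P_{r-1}\pmod x$. In particular $Q\neq0$, by \eqref{eq:bezout}.

Let $A$ be the localization of $R_\FF$ at $(x)$, a discrete valuation ring. By Gauss' lemma, the kernel of the map $A[\Xi]\to\FF((q))$ sending $\Xi$ to $\xi_1$ is generated by a primitive polynomial $T$. It divides $Q$, so its degree $n$ satisfies $1\leq n\leq p-1$. The kernel is stable by Lemma~\ref{lem:riccati}. Since $\partial_l\Xi$ has leading term $-\Xi^2$, we get
\[\partial_lT=(-n\Xi+t_l)\,T\qquad\text{with }t_l\in A .\]
The reduction $\overline T$ of $T$ modulo $x$ is non-zero and satisfies the same equations. There is at least one such equation, and $n\neq0$ in $\FF$, so $\overline T$ cannot have degree $0$. Hence $(\overline T)$ is a proper stable ideal of $(A/xA)[\Xi]$. It contains the reduction of $Q$, and therefore that of $P_{r-1}$. This contradicts \eqref{eq:bezout}.
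\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one-variable}]
By Lemmas~\ref{lem:simple} and~\ref{lem:proper}, $P_{r-1}\equiv0\pmod x$. Let $z$ be a general point of $\tD^\circ$, and restrict to the disc through $z$ on which only $\tau_1$ varies. There $x$ is a coordinate, $\delta_1=d/dx$, and $2\pi i\,d\tau_1=dx/\omega_1$. For complex $w\neq z_1$, we obtain from \eqref{eq:P} that
\[2\pi i\,\mathrm{Res}_{z}\,F\,(\tau_1-w)^{k-2}d\tau_1=\mathrm{Res}_{z}\,x^{-r}\Psi^wdx=\frac{(\delta_1^{r-1}\Psi^w)(z)}{(r-1)!}=0 .\]
Write the polar part of $F$ on this disc as $\sum_{m=1}^rf_m(\tau_1-z_1)^{-m}$, with $f_r\neq0$. Then
\[\sum_{m=1}^rf_m\binom{k-2}{m-1}(z_1-w)^{k-1-m}=0\]
for all such $w$, so each term vanishes. If $k\leq1$, no binomial coefficient is zero, which contradicts $f_r\neq0$. Thus $k\geq2$ and $f_m=0$ for all $m\leq k-1$. By continuity this holds at every $z\in\tD^\circ$. So $F$ can be integrated $k-1$ times in $\tau_1$ without producing a logarithm.
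\end{proof}

\begin{rem}\label{rem:elliptic}
For $K=\QQ$ the divisor $D$ is a point and there are no derivations $\partial_l$. Every ideal is then stable, so Lemma~\ref{lem:simple} fails.
\end{rem}

\section{Logarithmic residues of magnetic forms}\label{sec:residues}

We now determine the logarithmic residues of a magnetic form of any weight, first for $g=2$ and then for $g\geq3$. Afterwards we show how to integrate a form whose residues vanish.

\begin{thm}\label{thm:residues}
Let $F$ be a magnetic form of weight $\bk\in\ZZ^g$ with a pole along $D$. Then all $k_j\geq2$. If $U:=\lres(F,\tD)$ is non-zero, then one of the following holds:
\begin{enumerate}
\item $\bk=\mathbf 2$ and $U$ is constant; or
\item $g=2$, $\bk=(k,k)$, $\tD$ is a Hirzebruch--Zagier curve $\Lambda=0$, and $U$ is a constant multiple of $\Lambda^{k-2}$.
\end{enumerate}
\end{thm}

Proposition~\ref{prop:one-variable} applies to $F$ for every $j$, so all $k_j\geq2$. For $J\subseteq\{1,\dots,g\}$ put $\cB_J:=\prod_{j\in J}\theta_j^{k_j-1}$. If $J$ omits only the index $j$, then $\cB_JU$ is the coefficient of $\log x$ in $\theta_j^{1-k_j}F\in\cL_z$, which is zero by the same proposition. Thus
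\begin{equation}\label{eq:system}
\cB_JU=0\qquad\text{whenever }|J|\geq g-1 .
\end{equation}

\subsection{The quadratic case}

\begin{proof}[Proof of Theorem~\ref{thm:residues} for $g=2$]
By \eqref{eq:system} and the connectedness of $\tD^\circ$, the function $U$ is a polynomial of degree at most $k_j-2$ in each $\tau_j$. In weight $\mathbf 2-\bk$, such polynomials form the irreducible representation $\mathrm{Sym}^{k_1-2}\boxtimes\mathrm{Sym}^{k_2-2}$ of $\SL_2(\CC)^2$. By \eqref{eq:invariance}, $U$ is fixed by the group $H$ of Lemma~\ref{lem:monodromy}. In case (1) of that lemma the representation must be trivial. In case (2), Schur's lemma shows that $k_1=k_2=:k$ and that the fixed vectors form a line. This line contains $\Lambda^{k-2}$.
\end{proof}

\subsection{The case of higher degree}

For $g\geq3$ the system \eqref{eq:system} has an infinite-dimensional space of solutions. We cut it down with the following special case of the Ax--Schanuel theorem with derivatives.

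\begin{thm}[{\cite[Theorem~1.3]{MPT}}]\label{thm:AS}
Let $\phi_1,\dots,\phi_n$ generate $\CC(X)$. Let $V\subseteq\HH^g$ be an irreducible analytic subvariety that lies in no proper weakly special subvariety and contains a point where all the $\phi_m$ are holomorphic. Then the restrictions to $V$ of the $\tau_j$, the $\phi_m$, and the partial derivatives of the $\phi_m$ of order at most $2$ generate a field of transcendence degree at least $3g+\dim V$ over $\CC$.
\end{thm}

We keep the notation of Section~\ref{sec:congruences}, and put $\Phi:=x^rF$. Let $\cR$ be the $\CC$-algebra generated by $\cO_D$, by $\Phi$, and by the $\tau_j$, $\omega_j^{\pm1}$ and $\xi_j$. Lemma~\ref{lem:riccati} and its proof, applied with each index in place of $1$, show that every $\theta_j$ preserves $\cR$. Let $\cE$ be the field generated by the restrictions to $\tD$ of the elements of $\cR$. Since $\Phi^2\prod_j\omega_j^{-k_j}$ lies in $\cO_D$, we have
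\begin{equation}\label{eq:trdeg}
\mathrm{tr.deg}_\CC\,\cE\leq(g-1)+3g .
\end{equation}
As $\cO_D$ is countable, we can fix $z\in\tD^\circ$ at which all elements of $\cR$ are holomorphic. Then $x$ is a reduced equation of $\tD$ at $z$.

\begin{lem}\label{lem:jets}
Near $z$, every partial derivative of $U$ restricts on $\tD$ to an element of $\cE$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of elements of $\cL_z$ that, for every $n$, agree modulo $\cL_z^{(n)}$ with a finite $\cR$-linear combination of the $\ell_m$. It contains $F=\Phi\ell_{-r}$. For $\rho\in\cR$ we have in $\cL_z$
\[\theta_j\bigl(\rho\,\omega_j^{-1}\ell_{m+1}\bigr)=c\,\rho\,\ell_m+\theta_j(\rho\,\omega_j^{-1})\,\ell_{m+1},\]
where $c=m+1$ if $m\neq-1$, and $c=1$ if $m=-1$. Repeated use of this identity, together with Lemma~\ref{lem:bijective}, shows that $\theta_j^{-1}$ preserves $\mathcal N$. So $\cB^{-1}(F)\in\mathcal N$. Thus for every $n$ there is $\rho\in\cR$ with $U\equiv\rho\pmod{x^n}$. The derivatives of $U$ and $\rho$ of order less than $n$ agree on $\tD$.
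\end{proof}

\begin{lem}\label{lem:algebraic}
Let $g\geq3$ and $|J|\leq g-2$, and write $\tau_J:=(\tau_j)_{j\in J}$. Suppose that $\phi\in\cE$ is a function of $\tau_J$ alone on a non-empty open subset of $\tD^\circ$. Then $\phi$ is algebraic over $\CC(\tau_J)$.
\end{lem}

\begin{proof}
The map $\tau_J$ is a submersion on $\tD^\circ$. If $\phi$ is transcendental over $\CC(\tau_J)$, we complete $\tau_J,\phi$ to a transcendence basis of $\cE$ by elements $t_1,\dots,t_d$. By \eqref{eq:trdeg}, $d\leq4g-2-|J|$. Choose generators of $\CC(X)$ in $\cO_D$. The finitely many functions listed in Theorem~\ref{thm:AS} then lie in $\cR$, so on $\tD$ each satisfies a polynomial equation over $\CC[\tau_J,\phi,t_1,\dots,t_d]$.

By Lemma~\ref{lem:monodromy}, $D$ lies in none of the countably many proper special subvarieties of $X$. So the given open set contains a Hodge generic point $z'$ at which all these functions are holomorphic and the leading coefficients of the equations do not vanish. Let $V$ be the irreducible component through $z'$ of $\tD\cap\{\tau_J=z'_J\}$. It has dimension $g-1-|J|\geq1$.

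Since $\mathrm{Res}_{K/\QQ}\mathrm{PGL}_2$ is simple over $\QQ$, the only weakly special subvariety of positive dimension through a Hodge generic point is the whole space. So Theorem~\ref{thm:AS} gives transcendence degree at least $4g-1-|J|$ on $V$. But $\tau_J$ and $\phi$ are constant on $V$, so this transcendence degree is at most $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residues} for $g\geq3$]
Choose $J$ maximal such that $U_J:=\cB_JU$ is non-zero. By \eqref{eq:system}, $|J|\leq g-2$. By maximality, near $z$ the function $U_J$ is a polynomial in the $\tau_l$ with $l\notin J$, whose coefficients are functions of $\tau_J$. Taylor's formula expresses each coefficient as a combination of derivatives of $U$ with polynomial coefficients. By Lemmas~\ref{lem:jets} and~\ref{lem:algebraic}, the coefficients are algebraic functions of $\tau_J$. Hence $U_J$ is algebraic over $\CC(\tau_1,\dots,\tau_g)$.

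Let $T^n+r_1T^{n-1}+\dots+r_n$ be its minimal polynomial, so that $r_n\neq0$. It is the same at every point of the connected set $\tD^\circ$. By \eqref{eq:invariance} and Bol's identity, $\Gamma_D$ fixes $U_J$ in the weight $\mathbf w$ given by $w_j=k_j$ for $j\in J$ and $w_j=2-k_j$ for $j\notin J$. Therefore $\Gamma_D$ fixes the rational function $r_n$ in weight $n\mathbf w$. By Lemma~\ref{lem:monodromy}, so does $\SL_2(\CC)^g$. Translations show that $r_n$ is constant, and then $\mathbf w=\mathbf 0$. Since all $k_j\geq2$, this means that $J=\emptyset$ and $\bk=\mathbf 2$. Finally $\theta_jU=0$ for every $j$, by the maximality of $J$.
\end{proof}

\subsection{Forms without residues}\label{sec:exact}

Logarithmic residues are defined only along $\tZ^\circ$, but they control the equation $\cB(G)=F$ at the other points as well.

\begin{lem}\label{lem:local}
Let $f$ be meromorphic near a point $z\in\HH^g$, with poles in $\tZ$ and with zero logarithmic residue along $\tZ^\circ$. Then near $z$ we have $f=\cB(G)$ for a meromorphic function $G$ whose polar divisor is at most that of $f$. Such a $G$ is unique modulo holomorphic functions.
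\end{lem}

\begin{proof}
We invert the factors of $\cB$ one at a time. At each stage we have a meromorphic function $h$ with poles in $\tZ$, and an index $j$, say $j=1$. At points of $\tZ^\circ$, the coefficient of $\log x$ in $\theta_1^{-1}h$ is a derivative of the logarithmic residue of $f$, so it is zero.

By Lemma~\ref{lem:transversal} there is a small polydisc $B\times B'$ around $z$, with $B\subset\HH$ a disc, such that $\tZ$ does not meet $\partial B\times B'$. For $\tau'$ in a dense subset of $B'$, the disc $B\times\{\tau'\}$ meets $\tZ$ only in points of $\tZ^\circ$, so $h\,d\tau_1$ has no residues on it. By continuity, $h\,d\tau_1$ has no periods on any of these discs. Fix $a\in\partial B$. Then $h':=2\pi i\int_a^{\tau_1}h\,d\tau_1$ is single-valued and holomorphic off $\tZ$, and $\theta_1h'=h$. Along $\tZ^\circ$ it is meromorphic, with poles no worse than those of $h$. Hartogs' theorem extends this across the rest of $\tZ$.

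For uniqueness, the difference of two solutions is holomorphic along $\tZ^\circ$ by Lemma~\ref{lem:bijective}, and hence everywhere.
\end{proof}

\begin{prop}\label{prop:global}
Let $g\geq3$, and let $F$ be a modular form of weight $\bk$ with all $k_j\geq3$. If all the logarithmic residues of $F$ vanish, then $F-\cB(G)$ is holomorphic for a unique modular form $G$ of weight $\mathbf 2-\bk$. The polar divisor of $G$ is at most $Z$.
\end{prop}

\begin{proof}
Let $L$ be the line bundle on $X$ of forms of weight $\mathbf 2-\bk$. Its Petersson metric has negative curvature, since all $2-k_j<0$. By Bol's identity, the polar parts of the local solutions in Lemma~\ref{lem:local} glue to a holomorphic section $\rho$ of $L(Z)/L$ on $X$. We must lift $\rho$ to a section of $L(Z)$.

Let $\mathcal G$ be the reflexive extension of $L(Z)$ to $X^*$. Let $W$ be the finite-dimensional space spanned by $\rho$ and the polar parts of the global sections of $\mathcal G$. For each component $D$ of $Z$ and each $m\geq1$, consider the elements of $W$ with a pole of order at most $m$ along $D$. Their coefficients of order $m$ form a finite-dimensional space of sections on $D$, whose non-zero elements cannot vanish on all of some finite set of general points. So there is a finite set $S$ of smooth points of the support of $Z$ such that every non-zero element of $W$ has a non-zero leading coefficient at some point of $S$.

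The sheaf $\mathcal G$ has depth at least $2$ at closed points. So $H^1(X^*,\mathcal G(-n))=0$ for $n\gg0$, by the lemma of Enriques--Severi--Zariski \cite[Expos\'e~XII]{SGA2}. By Bertini's theorem, for $n\gg0$ there is a smooth hypersurface section $Y\subset X^*$ of degree $n$ that avoids the cusps, contains no component of $Z$, and passes through $S$ transversally to the support of $Z$.

Now $Y$ is projective of dimension $g-1\geq2$ and $L|_Y$ is negative, so $H^1(Y,L)=0$ by Kodaira vanishing. Hence $\rho|_Y$ is the polar part of a section of $L(Z)|_Y$. By the choice of $n$, this section extends to a section $G$ of $\mathcal G$. The difference between $\rho$ and the polar part of $G$ lies in $W$ and vanishes on $Y$. It is zero by the choice of $S$.

For uniqueness, suppose that $\cB(G)$ is holomorphic. Lemma~\ref{lem:bijective}, applied along the polar divisor of $G$, shows that $G$ is holomorphic. It has negative weight, so it vanishes on every $Y$ as above, and $G=0$.
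\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
(1). Let $z\in\HH^2$. By Theorem~\ref{thm:residues}, a component $\tD$ through $z$ has zero logarithmic residue unless $k_1=k_2$ and $\tD$ is a Hirzebruch--Zagier curve $\Lambda=0$. In that case, by Example~\ref{eg:model}, $F$ has the same logarithmic residue along $\tD$ as $c_\Lambda\Lambda^{-k_1}$ for some constant $c_\Lambda$. Now apply Lemma~\ref{lem:local} to $F-\sum c_\Lambda\Lambda^{-k_1}$.

(2). By Theorem~\ref{thm:residues} all the logarithmic residues vanish, so Proposition~\ref{prop:global} gives unique forms $G$ and $F_0$. By uniqueness, they are modular for every congruence group for which $F$ is modular.

Write $F=f/h$ as in Lemma~\ref{lem:arithmetic}. Then $f':=hG$ is holomorphic. On Fourier expansions, $F=\cB(f'/h)+F_0$ is a system of linear equations over $\Qbar$ for the coordinates of $f'$ and $F_0$ in arithmetic bases. Its solution is unique, so $G$ is arithmetic. By Lemma~\ref{lem:arithmetic} and \eqref{eq:bol}, $\cB(G)$ is magnetic, and hence so is $F_0$.
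\end{proof}

\section{Examples}\label{sec:examples}

Both alternatives in Theorem~\ref{thm:residues} occur. Example~\ref{eg:lift} gives poles on Hirzebruch--Zagier curves, by the theta lift argument used for $K=\QQ$ in \cite{LN,PZ}. Example~\ref{eg:weight-two} shows that the Main Theorem fails in parallel weight $2$.

\begin{eg}\label{eg:lift}
Let $g=2$, let $k\geq4$ be even, and let $\mathfrak d$ be the different of $K$. Give $\ZZ^2\oplus\cO_K$ the quadratic form $\lambda_1\lambda_2-ab$. Let $h$ be a weakly holomorphic form of weight $2-k$ for its Weil representation, with integer coefficients $\beta(m,\mu)$, where $\mu\in\mathfrak d^{-1}/\cO_K$. Its $(k-1)$-st derivative has weight $k$ and coefficients $m^{k-1}\beta(m,\mu)$.

By \cite[Theorem~14.3]{Borcherds}, the additive lift $F$ of this derivative is a meromorphic Hilbert modular form of weight $(k,k)$ whose polar parts are constant multiples of functions $\Lambda^{-k}$. Some of these multiples are non-zero if $h$ has a pole whose leading term lies in the component $\mu=0$. The Fourier expansion of $F$ is supported on $\langle\nu,y\rangle>0$, with
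\[c(\nu)=\sum_{\substack{d\mu=\nu\\ d\geq1,\ \mu\in\mathfrak d^{-1}}}(d\mu_1\mu_2)^{k-1}\,\beta(\mu_1\mu_2,\mu).\]
Since $d\mu_1\mu_2=\nu_1\mu_2=\mu_1\nu_2$ and $k-1\geq2$, the norm $\nu_1\nu_2$ divides $c(\nu)$ away from the discriminant of $K$. So $F$ is magnetic. Its logarithmic residues are non-zero by Example~\ref{eg:model}.
\end{eg}

\begin{eg}\label{eg:weight-two}
Let $g\geq2$, let $f\neq0$ be a holomorphic arithmetic form, and put
\[F:=\theta_1\cdots\theta_g\log f .\]
The logarithm of an automorphy factor is a sum of functions of one variable, so $F$ is modular of weight $\mathbf 2$. For each $j$, $F$ is $\theta_j$ applied to a derivative of $\theta_lf/f$, where $l\neq j$. The coefficients of that derivative are integral away from finitely many primes, so $F$ is magnetic. The logarithmic residue of $F$ along $\tD$ is the order of vanishing of $f$ along $D$. Thus in weight $\mathbf 2$ the divisor of any holomorphic arithmetic form can carry non-zero residues.
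\end{eg}

\end{document}
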